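# A short proof of Landau damping for the screened Vlasov–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan, Nguyen and Rousset proved that, for the screened Vlasov–Poisson system in $\mathbb R^d$, $d\ge3$, the density of a small perturbation of a Penrose-stable equilibrium decays as for free transport, up to a logarithm. We give a short, self-contained proof. Plancherel's theorem in time yields a pointwise bound on the resolvent kernel. A single pointwise inequality controls the nonlinear source and its gradient, and Picard iteration concludes. No Littlewood–Paley theory, fractional function space or local existence theorem is used, and the hypotheses are weaker than in the original theorem.

## 1. Introduction

Let $d\ge3$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. A perturbation $f(t,x,v)$ of a homogeneous equilibrium $\mu(v)$ solves

$$
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(\mu+f)=0,\qquad E=-\nabla(1-\Delta)^{-1}\rho,\qquad \rho=\int f\,dv, \tag{1}
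$$

on $\mathbb R^d_x\times\mathbb R^d_v$, with $f(0)=f_0$. Write $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$ and

$$
\widehat K(t,\xi)=\frac{i\xi}{1+|\xi|^2}\cdot\widehat{\nabla\mu}(t\xi),\qquad \widetilde K(\tau,\xi)=\int_0^\infty e^{-i\tau t}\,\widehat K(t,\xi)\,dt .
$$

Fix $k>d$. We assume:

- **(H1)** $\mu\in L^1\cap C^3$, $\ \langle v\rangle^k\nabla\mu\in W^{2,\infty}$, and $\langle v\rangle^{d+1}\nabla\mu\in W^{2d+5,1}$.
- **(H2)** (Penrose condition.) $|1-\widetilde K(\tau,\xi)|\ge\kappa>0$ whenever $\operatorname{Im}\tau\le0$ and $\xi\in\mathbb R^d$.

For a function $h(x)$, set

$$
[h]_t=\|h\|_{L^1}+(1+t)^d\|h\|_{L^\infty},\qquad N_t(h)=[h]_t+(1+t)[\nabla h]_t .
$$

Call $\rho(t,x)$ *admissible* if it is continuous and if $\rho$ and $\nabla_x\rho$ are bounded on every strip $[0,T]\times\mathbb R^d$. A *solution* is a locally Lipschitz $f$, with admissible density, that satisfies (1) almost everywhere.

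**Theorem.** *Assume (H1) and (H2). There are $\varepsilon_0,C>0$, depending only on $d,k,\mu$, such that if*

$$
\|\langle v\rangle^kf_0\|_{W^{1,\infty}}+\|f_0\|_{W^{1,1}}+\|f_0\|_{L^1_xL^\infty_v}+\|\nabla_{x,v}f_0\|_{L^1_xL^\infty_v}\le\varepsilon\le\varepsilon_0, \tag{2}
$$

*then (1) has a unique global solution, and*

$$
N_t(\rho(t))\le C\varepsilon\log(2+t)\qquad\text{for all }t\ge0. \tag{3}
$$

*If $f_0\in C^1$, the solution is classical.*

This contains [HNR, Theorem 1.1]. That theorem has the same conclusion and the same smallness condition (2). It requires the weight $\langle v\rangle^{4d+6}$ in place of $\langle v\rangle^{d+1}$ in (H1), and it also assumes

$$
\langle v\rangle^{k/p'}f_0\in W^{\sigma,p}\quad\text{for some }\sigma,p\in(1,\infty)\text{ with }p(\sigma-1)>2d. \tag{4}
$$

The solutions considered in [HNR] are continuous in time in the space (4). By Hölder's inequality in $v$ and Sobolev embedding, they belong to our uniqueness class.

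### Previous results

Bardos and Degond [BD] introduced the Lagrangian dispersive method near vacuum. Bedrossian, Masmoudi and Mouhot [BMM] first proved Landau damping for (1), in high Sobolev regularity. Han-Kwan, Nguyen and Rousset [HNR] proved (3), and Trinh Nguyen [N] extended it to higher derivatives.

Huang, Nguyen and Xu [HNX1] removed the logarithm for data with Hölder continuous gradient, using Besov norms. They also treated $d=2$ [HNX2]. Wang, Xiao and Xiong [WXX] treated two species with large quasi-neutral $W^{2,\infty}$ data, again in Besov spaces. The streamlined argument of Nguyen, Wei and Zhang [NWZ] concerns a different problem, the unscreened system near the Poisson equilibrium. To my knowledge, the simplest existing proof of (3) is the original one.

### What is new

The contribution is a simpler proof. It differs from earlier proofs in four ways.

1. **The resolvent.** This is the main part of [HNR]. There it requires expansions of $\widetilde K$ in homogeneous symbols, a space-time Littlewood–Paley decomposition, separate arguments at high and low frequency, and a resummation. The proof in [HNX1] uses pointwise symbol estimates and a dyadic decomposition in $\xi$. We write
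$$\frac{\widetilde K}{1-\widetilde K}=\widetilde K+\frac{\widetilde K^2}{1-\widetilde K}.$$
The first term has an explicit inverse transform. The second is quadratic, so Plancherel's theorem puts it and its derivatives in $L^1_\tau$. No pointwise decay in $\tau$ is needed.

2. **One dispersive inequality.** The elementary bound (5) below controls both the resolvent and the nonlinear error. No estimate on the gradient of the resolvent kernel is needed.

3. **One nonlinear inequality.** With the vector field $(1+t)\nabla_x+\nabla_v$, the source and its gradient obey the same pointwise bound (19), for short and long times alike. All the required estimates on characteristics follow from the single integral (15).

4. **No local theory.** We compare Picard iterates only in $L^\infty$ on finite time intervals. This replaces local well-posedness, the continuation criterion and the bootstrap, and it makes (4) unnecessary.

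Several ideas are borrowed. The splitting of the density into a linear response and a source, and the straightening of characteristics, come from [HNR], following [BD]. A fixed-point formulation for the density appears in [HNX1]. The use of $t\nabla_x+\nabla_v$ is standard; see Smulevici [S]. Resolvent bounds at fixed spatial frequency appear in [GNR, NY]. Bounds that are pointwise in $x$ appear in [HNX1] and, for $d=3$, in Höfer and Winter [HW], who also invert the time transform first.

Beyond elementary Fourier analysis and ODE theory, we use only the classical Paley–Wiener theorem [R, Theorem 19.2]: *a function holomorphic in $\operatorname{Im}\tau<0$, with uniformly bounded $L^2$ norms on horizontal lines, equals $\int_0^\infty e^{-i\tau t}g(t)\,dt$ for some $g\in L^2(0,\infty)$.*

## 2. Setup

Constants in $\lesssim$ and $O(\cdot)$ depend only on $d,k,\mu$. Decreasing $k$, we may assume $d<k\le d+\frac12$. We write $*$ for convolution in $x$, and $(A\star B)(t)=\int_0^tA(t-s)*B(s)\,ds$.

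**Dispersion.** Let $P_t(x)=t^{-d}\langle x/t\rangle^{-k}$, so that

$$(P_t*h)(x)=\int h(x-tu)\langle u\rangle^{-k}\,du.$$

We have $\|P_t\|_{L^1}+t^d\|P_t\|_{L^\infty}\lesssim1$ and $(1+t)^d\lesssim(1+s)^d+(t-s)^d$. Young's inequality therefore gives

$$
[P_{t-s}*h]_t\lesssim[h]_s\qquad(0\le s<t). \tag{5}
$$

**Characteristics.** Let $Y$ be the kernel of $(1-\Delta)^{-1}=\int_0^\infty e^{-r}e^{r\Delta}\,dr$. This formula shows that $Y,\nabla Y\in L^1$.

For admissible $\rho$, put $E=-\nabla Y*\rho=-Y*\nabla\rho$. Both $E$ and $\nabla E=-\nabla Y*\nabla\rho$ are bounded on strips. They are continuous, because $(t,x)\mapsto\nabla\rho(t,x-\cdot)$ is weak-$*$ continuous in $L^\infty$. Hence

$$
\dot X_s=V_s,\qquad \dot V_s=E(s,X_s),\qquad (X_t,V_t)=(x,v)
$$

defines a volume-preserving $C^1$ flow. We regard $X_s,V_s$ as functions of $(t,x,v)$.

For this field $E$, the transport equation in (1) says that $\mu+f$ is constant along the flow. Its unique locally Lipschitz solution is

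$$
f_\rho(t,x,v)=(\mu+f_0)(X_0,V_0)-\mu(v)=f_0(X_0,V_0)+\int_0^tH(s,X_s,V_s)\,ds, \tag{6}
$$

where $H(s,x,v)=-E(s,x)\cdot\nabla\mu(v)$.

**The density equation.** The function $\widehat K$ is the Fourier transform of $K(t,x)=\int\nabla Y(x-tv)\cdot\nabla\mu(v)\,dv$. Thus $\|K(t)\|_{L^1}\lesssim1$ and

$$
(K\star\rho)(t,x)=\int_0^t\!\!\int H(s,x-(t-s)v,v)\,dv\,ds .
$$

Define the source $S_\rho=\int f_\rho\,dv-K\star\rho$. By dominated convergence it is continuous and bounded on strips. Solving (1) is equivalent to finding an admissible $\rho$ with

$$
\rho-K\star\rho=S_\rho. \tag{7}
$$

## 3. The resolvent

Let $\gamma(t)=\min(t^{-1/2},t^{-1})$.

**Proposition 1.** *There is a real kernel $G$ with $G=K+K\star G$ and*

$$
|G(t,x)|\lesssim\gamma(t)\,t^{-d}\langle x/t\rangle^{-d-1/2}\le\gamma(t)P_t(x)\qquad(t>0). \tag{8}
$$

*Proof.* Throughout, $\xi\ne0$, $0\le j\le d+2$ and $|\beta|\le d+1$. Put $b=b(\xi)=|\xi|/(1+|\xi|^2)$, and note that $b\le\min(|\xi|,|\xi|^{1/2})$.

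**Step 1: inversion in time.** By (H1), the derivatives of $\widehat{\nabla\mu}(\zeta)$ of order at most $d+1$ are $O(\langle\zeta\rangle^{-2d-5})$. Also $|\partial^\beta(\xi/(1+|\xi|^2))|\lesssim b|\xi|^{-|\beta|}$. Since $j+|\beta|\le2d+3$, Leibniz's rule gives

$$
t^j|\partial_\xi^\beta\widehat K(t,\xi)|\lesssim|\xi|^{-j-|\beta|}\,b\,\langle t\xi\rangle^{-2}. \tag{9}
$$

The function $b\langle t\xi\rangle^{-2}$ has $L^1_t$ norm $\lesssim b/|\xi|\le1$ and $L^2_t$ norm $\lesssim b|\xi|^{-1/2}\le b^{1/2}$. Taking the Fourier transform in $t$ and using Plancherel's theorem, we obtain

$$
\|\partial_\tau^j\partial_\xi^\beta\widetilde K\|_{L^\infty_\tau(\mathbb R)}\lesssim|\xi|^{-j-|\beta|},\qquad
\|\partial_\tau^j\partial_\xi^\beta\widetilde K\|_{L^2_\tau(\mathbb R)}\lesssim|\xi|^{-j-|\beta|}\,b^{1/2}.
$$

By (9) and dominated convergence, these $\xi$-derivatives exist and are continuous in the $L^2_\tau\cap L^\infty_\tau$ norm. This justifies the differentiations below.

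Let $R=\widetilde K^2/(1-\widetilde K)$. Then $\partial_\tau^j\partial_\xi^\beta R$ is a linear combination of terms

$$
(1-\widetilde K)^{-\ell}\prod_{i=1}^n\partial_\tau^{j_i}\partial_\xi^{\beta_i}\widetilde K,\qquad n\ge2,\quad\sum j_i=j,\quad\sum\beta_i=\beta,
$$

where undifferentiated factors are allowed. Estimate two factors in $L^2_\tau$ and the others in $L^\infty_\tau$, and use (H2) for the denominator. This gives

$$
\|\partial_\tau^j\partial_\xi^\beta R\|_{L^1_\tau(\mathbb R)}\lesssim|\xi|^{-j-|\beta|}\,b. \tag{10}
$$

For $t\in\mathbb R$, define

$$
\widehat G(t,\xi)=\mathbf 1_{t>0}\,\widehat K(t,\xi)+\frac1{2\pi}\int_{\mathbb R}e^{i\tau t}R(\tau,\xi)\,d\tau .
$$

The cases $j=0$ and $j=d+2$ of (9) and (10) yield

$$
|\partial_\xi^\beta\widehat G(t,\xi)|\lesssim b\,|\xi|^{-|\beta|}\langle t\xi\rangle^{-d-2}. \tag{11}
$$

**Step 2: inversion in space.** Fix $t>0$ and let $m(\zeta)=\widehat G(t,\zeta/t)/\gamma(t)$. Since $b(\zeta/t)\le\gamma(t)|\zeta|^{1/2}\langle\zeta\rangle^{1/2}$, (11) gives, uniformly in $t$,

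$$
|\partial^\beta m(\zeta)|\lesssim|\zeta|^{1/2-|\beta|}\langle\zeta\rangle^{-d-3/2}. \tag{12}
$$

In particular $\|m\|_{L^1}\lesssim 1$, so its inverse Fourier transform satisfies $|\check m|\lesssim1$.

For $|y|\ge1$, split $m=\chi(|y|\zeta)m+(1-\chi(|y|\zeta))m$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. The second piece satisfies (12) uniformly in $y$. Integrating it by parts $d+1$ times gives

$$
|\check m(y)|\lesssim\int_{|\zeta|\lesssim1/|y|}|\zeta|^{1/2}\,d\zeta+|y|^{-d-1}\int_{|\zeta|\ge1/|y|}|\zeta|^{-d-1/2}\,d\zeta\lesssim|y|^{-d-1/2}.
$$

Thus $G(t,x)=\gamma(t)t^{-d}\check m(x/t)$, whose Fourier transform is $\widehat G(t,\cdot)$, satisfies (8). It is real because $\widehat G(t,-\xi)=\overline{\widehat G(t,\xi)}$.

**Step 3: the resolvent identity.** The time Fourier transform of $\widehat G(\cdot,\xi)$ is $\widetilde G=\widetilde K+R=\widetilde K/(1-\widetilde K)$. By (H2), this function is holomorphic in $\operatorname{Im}\tau<0$, continuous up to the real axis, and bounded by $|\widetilde K|/\kappa$. By Plancherel's theorem, its $L^2$ norms on horizontal lines are therefore bounded.

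The Paley–Wiener theorem shows that $\widehat G(t,\xi)=0$ for $t<0$. Hence the identity $\widetilde G=\widetilde K+\widetilde K\widetilde G$ is the transform of $G=K+K\star G$. ∎

Both $K$ and $G$ are integrable on every strip. So $S\mapsto S+G\star S$ is the inverse of $\rho\mapsto\rho-K\star\rho$ on functions bounded on strips.

Since $\nabla$ commutes with convolution, (5) and (8) give

$$
N_t\big(G(t-s)*h\big)\lesssim\gamma(t-s)\frac{1+t}{1+s}N_s(h)\le\Big(\gamma(t-s)+\frac1{1+s}\Big)N_s(h).
$$

The last step uses $(t-s)\gamma(t-s)\le1$. Integrating in $s$, we obtain

$$
N_t\big((S+G\star S)(t)\big)\lesssim\log(2+t)\,\sup_{s\le t}N_s(S(s)). \tag{13}
$$

## 4. The source

Let $\mathcal B_\eta$ be the set of admissible $\rho$ with $N_t(\rho(t))\le\eta\log(2+t)$ for all $t\ge0$.

**Proposition 2.** *There is $\eta_0>0$ such that, if (2) holds and $\rho\in\mathcal B_\eta$ with $\eta\le\eta_0$, then*
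$$N_t(S_\rho(t))\lesssim\varepsilon+\eta^2\qquad\text{for all }t\ge0.$$

*Proof.* Let $\mathcal E=|E|+|\nabla E|$. Since $\mathcal E\lesssim(|Y|+|\nabla Y|)*|\nabla\rho|$,

$$
[\mathcal E(s)]_s\lesssim\eta\,\frac{\log(2+s)}{1+s}\lesssim\eta(1+s)^{-3/4}. \tag{14}
$$

As $d\ge3$, this gives $\|\mathcal E(r)\|_{L^\infty}\lesssim\eta(1+r)^{-15/4}$. Therefore

$$
\int_s^\infty\frac{(1+r)^2}{1+s}\,\|\mathcal E(r)\|_{L^\infty}\,dr\lesssim\delta(s):=\eta(1+s)^{-7/4}. \tag{15}
$$

**Step 1: the flow.** Fix $t$ and put $Z_t=(1+t)\nabla_x+\nabla_v$. For $0\le s<t$, define the mean velocity $U_s$ and a matrix $J_s$ by

$$
U_s=\frac1{t-s}\int_s^tV_r\,dr,\qquad J_s=\frac{Z_tX_s}{1+s}.
$$

Integrating the characteristic equations gives

$$
X_s=x-(t-s)U_s,\qquad V_s=v-\int_s^tE(r,X_r)\,dr,\qquad U_s=v-\int_s^t\frac{r-s}{t-s}E(r,X_r)\,dr .
$$

Differentiate, noting that $Z_t(x-(t-s)v)=(1+s)I$:

$$
\begin{aligned}
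\nabla_vU_s&=I+\int_s^t\frac{(r-s)(t-r)}{t-s}\,\nabla E(r,X_r)\,\nabla_vU_r\,dr,\\
J_s&=I+\int_s^t\frac{(r-s)(1+r)}{1+s}\,\nabla E(r,X_r)\,J_r\,dr,\\
Z_tV_s&=I-\int_s^t(1+r)\,\nabla E(r,X_r)\,J_r\,dr .
\end{aligned}
$$

In each of these five integrals, the scalar weight lies between $0$ and $(1+r)^2/(1+s)$, so (15) applies.

The quantity $M=\sup_{s<t}\max(|\nabla_vU_s|,|J_s|)$, taken in operator norm, is finite because the flow is $C^1$. It satisfies $M\le1+C\eta M$, so $M\le2$ for small $\eta$. Inserting this bound in the integrals, we get

$$
|V_s-v|+|U_s-v|+|\nabla_vU_s-I|+|J_s-I|+|Z_tV_s-I|\lesssim\delta(s). \tag{16}
$$

For small $\eta$ we have $|\nabla_vU_s-I|\le\frac12$ everywhere. So, for fixed $(s,t,x)$, the map $v\mapsto u=U_s$ is a diffeomorphism of $\mathbb R^d$. In the variable $u$,

$$
X_s=x-(t-s)u,\qquad V_s=u+O(\delta(s)),\qquad dv=\big(1+O(\delta(s))\big)\,du. \tag{17}
$$

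**Step 2: a pointwise bound.** By (6), $S_\rho(t,x)=\int g\,dv$, where

$$
g=f_0(X_0,V_0)+\int_0^t\big\{H(s,X_s,V_s)-H(s,x-(t-s)v,v)\big\}\,ds .
$$

For fixed $t$, the derivatives of the flow are bounded, so $|g|+|\nabla_{x,v}g|\le C_t\langle v\rangle^{-k}$. Hence $\int\nabla_vg\,dv=0$, and

$$(1+t)\nabla S_\rho=\int Z_tg\,dv.$$

Statements involving $\nabla f_0$ hold almost everywhere. The chain rule applies to the Lipschitz function $f_0$ because the flow is a $C^1$ diffeomorphism.

Put $g_0=|f_0|+|\nabla_{x,v}f_0|$ and $w(s,x,v)=(1+s)\mathcal E(s,x)\langle v\rangle^{-k}$. By (H1), $(1+s)|\nabla_xH|+|\nabla_vH|\lesssim w$. The chain rule and (16) give

$$
\begin{aligned}
Z_t\big[f_0(X_0,V_0)\big]&=O\big(g_0(X_0,V_0)\big),\\
Z_t\big[H(s,X_s,V_s)\big]&=(Z_sH)(s,X_s,V_s)+O\big(\delta(s)\,w(s,X_s,V_s)\big),\\
Z_t\big[H(s,x-(t-s)v,v)\big]&=(Z_sH)(s,x-(t-s)v,v).
\end{aligned}\tag{18}
$$

Let $h$ be either $H$ or $Z_sH$. In both cases (H1) gives $|h|+|\nabla_vh|\lesssim w$. Apply the substitution (17) and then the mean value theorem in the velocity argument. Since $\langle u+O(1)\rangle$ is comparable to $\langle u\rangle$,

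$$
\int h(s,X_s,V_s)\,dv=\int h(s,x-(t-s)u,u)\,du+O\Big(\delta(s)\int w(s,x-(t-s)u,u)\,du\Big).
$$

No $x$-derivative of $h$ is needed, because the position in (17) is exact. The main term cancels the corresponding free term in $\int g\,dv$ or $\int Z_tg\,dv$. The error is

$$O\big((1+s)\,\delta(s)\,(P_{t-s}*\mathcal E(s))(x)\big).$$

By (17) again, the $v$-integral of the error in the second line of (18) has the same bound. With $\mathcal I(t,x)=\int g_0(X_0,V_0)\,dv$, we have proved

$$
|S_\rho(t)|+(1+t)|\nabla S_\rho(t)|\lesssim\mathcal I(t)+\int_0^t(1+s)\,\delta(s)\,P_{t-s}*\mathcal E(s)\,ds. \tag{19}
$$

**Step 3: norms.** The flow preserves volume, so $\|\mathcal I(t)\|_{L^1}=\|g_0\|_{L^1}\lesssim\varepsilon$. By (2) and by (17) at $s=0$,

$$
\mathcal I(t,x)\lesssim\varepsilon\int\langle v\rangle^{-k}\,dv\lesssim\varepsilon,\qquad
\mathcal I(t,x)\lesssim\int\|g_0(x-tu,\cdot)\|_{L^\infty}\,du\lesssim\varepsilon t^{-d}.
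$$

Thus $[\mathcal I(t)]_t\lesssim\varepsilon$. By (5) and (14), the integral in (19) has $[\,\cdot\,]_t$ norm at most

$$
C\int_0^t(1+s)\,\delta(s)\,[\mathcal E(s)]_s\,ds\lesssim\eta^2\int_0^\infty(1+s)^{-3/2}\,ds\lesssim\eta^2 .\qquad∎
$$

## 5. Proof of the theorem

By Proposition 1, equation (7) is equivalent to $\rho=\Phi(\rho)$, where

$$\Phi(\rho)=S_\rho+G\star S_\rho .$$

The function $\Phi(\rho)$ is continuous, by dominated convergence. For $\rho\in\mathcal B_\eta$ with $\eta\le\eta_0$, Proposition 2 and (13) give

$$N_t(\Phi(\rho)(t))\le C_1(\varepsilon+\eta^2)\log(2+t).$$

Take $\eta=2C_1\varepsilon$, and choose $\varepsilon_0$ so small that $\eta\le\eta_0$ and $\eta^2\le\varepsilon$. Then $\Phi$ maps $\mathcal B_\eta$ into itself.

**Differences.** Let $\rho,\rho'$ be admissible and let $t\le T$. Below, $C_T$ may depend on $T$ and on the bounds for $\rho,\rho'$ and their gradients on $[0,T]\times\mathbb R^d$. In particular, it is uniform on $\mathcal B_\eta$.

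Since $\|E-E'\|_{L^\infty}\lesssim\|\rho-\rho'\|_{L^\infty}$, Grönwall's lemma for the two flows gives

$$
|X_0-X_0'|+|V_0-V_0'|\le C_TD(t),\qquad D(t):=\int_0^t\|\rho(s)-\rho'(s)\|_{L^\infty}\,ds .
$$

Both $V_0$ and $V_0'$ lie within $C_T$ of $v$, and $|\nabla_{x,v}(\mu+f_0)|\lesssim\langle v\rangle^{-k}$. So (6) gives $|f_\rho-f_{\rho'}|\le C_T\langle v\rangle^{-k}D(t)$.

Together with $\|K(t)\|_{L^1}\lesssim1$, this yields $\|S_\rho(t)-S_{\rho'}(t)\|_{L^\infty}\le C_TD(t)$. Since $D$ is nondecreasing and $G$ is integrable on strips,

$$
\|\Phi(\rho)(t)-\Phi(\rho')(t)\|_{L^\infty}\le C_T\int_0^t\|\rho(s)-\rho'(s)\|_{L^\infty}\,ds. \tag{20}
$$

**Existence.** The iterates $\rho_n=\Phi^n(0)$ lie in $\mathcal B_\eta$. By (20), $|\rho_{n+1}-\rho_n|\lesssim(C_TT)^n/n!$ on $[0,T]\times\mathbb R^d$. So they converge uniformly on every strip to a continuous function $\rho$.

For each $t$, $\nabla\rho_n(t)\to\nabla\rho(t)$ weak-$*$ in $L^\infty$. The $L^1$ and $L^\infty$ norms are lower semicontinuous under this convergence. Hence $\rho\in\mathcal B_\eta$, which is (3).

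By (20), $\rho=\Phi(\rho)$. Thus $f_\rho$ solves (1). If $f_0\in C^1$, then $f_\rho\in C^1$ by (6).

**Uniqueness.** Any other solution equals $f_{\rho'}$ for an admissible fixed point $\rho'$ of $\Phi$. By (20) and Grönwall's lemma, $\rho'=\rho$. ∎

## 6. Two complements

These are not needed for the theorem. The first is the scattering statement [HNR, Corollary 1.1]. The second removes the logarithm from the bound on $\rho$ itself, using the cancellation $\int G\,dx=0$ as in [HNX1]. That bound appears in [HNX1, WXX] for smoother data; here it needs only (2).

**Corollary.** *Under the hypotheses of the theorem:*

*(a) There is a Lipschitz map $\Omega_\infty$ of $\mathbb R^{2d}$ with $\|\Omega_\infty-\mathrm{id}\|_{L^\infty}\lesssim\varepsilon$ such that $f_\infty=(\mu+f_0)\circ\Omega_\infty-\mu$ belongs to $W^{1,\infty}$ and*
$$\|f(t,x+tv,v)-f_\infty(x,v)\|_{L^\infty_{x,v}}\lesssim\varepsilon(1+t)^{1-d}\log(2+t).$$

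*(b) $\|\rho(t)\|_{L^1}+(1+t)^d\|\rho(t)\|_{L^\infty}\lesssim\varepsilon$ for all $t\ge0$.*

*Proof.* (a) Let $\Xi=(X_0,V_0)$ and $\Omega_t(x,v)=\Xi(t,x+tv,v)$. By (16) and the formulas for $X_s$ and $V_s$, we have $|Z_t\Xi|\lesssim1$ and $|\nabla_v\Xi|\lesssim1+t$. Hence $|\nabla_x\Xi|+|(t\nabla_x+\nabla_v)\Xi|\lesssim1$, so the maps $\Omega_t$ are uniformly Lipschitz.

Since $\Xi$ is constant along characteristics, (14) gives

$$|\partial_t\Omega_t|=|(E\cdot\nabla_v\Xi)(t,x+tv,v)|\lesssim\varepsilon(1+t)^{-d}\log(2+t).$$

As $\Omega_0=\mathrm{id}$, the maps $\Omega_t$ converge at the stated rate to a Lipschitz map $\Omega_\infty$ within $O(\varepsilon)$ of the identity. Finally, $f(t,x+tv,v)=(\mu+f_0)(\Omega_t(x,v))-\mu(v)$, and $\mu+f_0$ is Lipschitz.

(b) We have $\rho=S+G\star S$ with $S=S_\rho$ and $N_s(S(s))\lesssim\varepsilon$. By (5) and (8), the times $s\le t/2$ contribute at most $C\varepsilon\int_0^{t/2}\gamma(t-s)\,ds\lesssim\varepsilon$ to $[(G\star S)(t)]_t$.

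Letting $\xi\to0$ in (11) shows that $\int G(r,y)\,dy=0$. Therefore

$$G(t-s)*S(s)=\int G(t-s,y)\big(S(s,\cdot-y)-S(s)\big)\,dy .$$

For $s\ge t/2$, the norms $[\,\cdot\,]_s$ and $[\,\cdot\,]_t$ are comparable, so

$$[S(s,\cdot-y)-S(s)]_t\lesssim\varepsilon\min\Big(1,\frac{|y|}{1+t}\Big)\le\varepsilon\Big(\frac{|y|}{1+t}\Big)^{1/4}.$$

By (8), $\int|G(r,y)|\,|y|^{1/4}\,dy\lesssim r^{-3/4}$. These times therefore contribute at most $C\varepsilon(1+t)^{-1/4}\int_{t/2}^t(t-s)^{-3/4}\,ds\lesssim\varepsilon$. ∎
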